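\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ham}{\mathsf{Ham}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\leg}{\mathsf{leg}}
\newcommand{\addr}{\mathsf{addr}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\lo}{\mathsf{lo}}
\DeclareMathOperator{\dist}{dist}

\title{The query complexity of testing long order patterns on hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

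\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a permutation of length $k$. A function $f\colon[n]^d\to\R$ is $\pi$-free if there is no chain of $k$ grid points whose values are ordered like $\pi$. On the line, $\pi$-freeness can be tested with $n^{o(1)}$ adaptive queries for every $\pi$. On grids of dimension $d\ge2$, Chandramouleeswaran, Newman, Pelleg, and Varma treated patterns of length $3$. They left open whether all longer patterns can be tested with sublinearly many queries, even for $d=2$.

We show that, for every fixed $d\ge2$ and almost every $\pi$ of length $k$, the query complexity is $n^{d-\Theta(1/k)}$. The upper bound, $O(n^{d-1/k})$, holds for every pattern and is achieved by uniform sampling. Our main result is the lower bound $\Omega(n^{d(1-C/k)})$, where $C$ is an absolute constant. It holds for adaptive testers with two-sided error. Thus the power of adaptivity on the line is almost entirely lost in two dimensions, where the best adaptive lower bound had been $\Omega(\sqrt n)$. The proof shows that a random pattern can be made to verify a system of $\Omega(k)$ sparse linear equations.

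We also prove that every nonmonotone pattern requires polynomially many queries when $d\ge2$. It follows from this and a short tester that the complexity is polylogarithmic exactly for the monotone patterns.
\end{abstract}

\section{Introduction}

Forbidden order patterns are a classical way to describe structure in numerical data. They characterize the inputs of simple sorting devices~\cite{Knuth68}, and by the Marcus--Tardos theorem~\cite{MT04} a single forbidden pattern is already a severe restriction on a sequence. Newman, Rabinovich, Rajendraprasad, and Sohler~\cite{NRRS19} asked how many entries of a sequence one has to read in order to tell whether it avoids a pattern or is far from doing so.

The same question makes sense for multidimensional data. Write $x\preceq x'$ if $x\in[n]^d$ is at most $x'$ in every coordinate, and $x\prec x'$ if moreover $x\ne x'$. For $\pi\in\cS_k$, a \emph{$\pi$-appearance} in $f\colon[n]^d\to\R$ is a chain $x_1\prec\dots\prec x_k$ such that $f(x_i)<f(x_j)$ whenever $\pi(i)<\pi(j)$. A function with no $\pi$-appearance is \emph{$\pi$-free}. An \emph{$\eps$-tester} queries $f$, accepts if $f$ is $\pi$-free, and rejects if $f$ differs from every $\pi$-free function in at least $\eps n^d$ points, in each case with probability at least $2/3$. It is \emph{nonadaptive} if it chooses all its queries in advance, and has \emph{one-sided error} if it never rejects a $\pi$-free function.

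On the line, adaptivity makes every pattern easy. Nonadaptive one-sided testers need $n^{1-\Theta(1/k)}$ queries for most patterns~\cite{BC18}, but Newman and Varma~\cite{NV24} gave an adaptive tester with $n^{o(1)}$ queries for all of them. Chandramouleeswaran, Newman, Pelleg, and Varma~\cite{CNPV25} began the study of $d\ge2$. For patterns of length $3$ on $[n]^2$ they gave an adaptive tester with $n^{4/5+o(1)}$ queries and a lower bound of $\Omega(\sqrt n)$. For longer patterns they pointed out an obstacle: a function may be repairable by deleting one value and yet require many values to be changed. Their first open problem is the testability of such patterns, which was unresolved even on $[n]^2$.

\subsection{Our results}

Throughout, asymptotic notation in $n$ hides factors that depend on $k$ and $d$. A statement holds for \emph{almost all} $\pi\in\cS_k$ if the fraction of exceptions tends to $0$ as $k\to\infty$. Table~\ref{tab:results} summarizes the bounds.

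\paragraph{Long patterns are almost as hard as possible.}
Our main result is that nothing like the tester of~\cite{NV24} exists once $d\ge2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that almost all $\pi\in\cS_k$ have the following property. For every $d\ge2$ there is $\eps=\eps(k,d)>0$ for which every $\eps$-tester for $\pi$-freeness of functions $f\colon[n]^d\to\R$ makes
\[
\Omega\big(n^{d(1-C/k)}\big)
\]
queries. This holds for adaptive testers with two-sided error, and even if farness is measured in the deletion distance (Section~\ref{sec:prelim}).
\end{theorem}

For $d=2$ the bound is $\Omega(n^{2-2C/k})$ on a domain of size $n^2$. The lower bounds of~\cite{CNPV25} are for one-sided error, and are $\Omega(\sqrt n)$ for adaptive testers and $\Omega(n)$ for nonadaptive ones.

\paragraph{Every pattern has a sublinear tester.}
The obstacle identified in~\cite{CNPV25} can be overcome.

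\begin{theorem}\label{thm:upper}
For all $k\ge2$, $\pi\in\cS_k$, $d\ge1$, and $\eps\in(0,1)$, there is a nonadaptive one-sided error $\eps$-tester for $\pi$-freeness of functions $f\colon[n]^d\to\R$ that makes $O(\eps^{-1/k}n^{d-1/k})$ queries.
\end{theorem}

For the deletion distance, uniform sampling is known to need only $O(\eps^{-1/k}n^{d(1-1/k)})$ queries (see~\cite{CNPV25} and Section~\ref{sec:upper}). So the two theorems determine the order of the saving in the exponent.

\begin{corollary}\label{cor:exponent}
Fix $d\ge2$. For almost all $\pi\in\cS_k$ and all sufficiently small constant $\eps$, the query complexity of $\eps$-testing $\pi$-freeness on $[n]^d$ is $n^{d-\Theta(1/k)}$, with or without adaptivity, and with one-sided or two-sided error. For the deletion distance it is $(n^d)^{1-\Theta(1/k)}$, with implied constants in the exponent that do not depend on $d$.
\end{corollary}

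\paragraph{Which patterns are easy.}
Our tools also give a weaker lower bound that has no exceptions. Let $\Delta(\pi)=\max_i|\pi(i+1)-\pi(i)|$. A pattern is nonmonotone exactly when $\Delta(\pi)\ge2$.

\begin{theorem}\label{thm:dichotomy}
Let $k,d\ge2$ and $\pi\in\cS_k$.
\begin{enumerate}
\item[(a)] If $\pi$ is nonmonotone, then for some $\eps>0$ every $\eps$-tester for $\pi$-freeness on $[n]^d$, even an adaptive one with two-sided error, makes $\Omega(n^{(d-1)(1-1/\Delta(\pi))})$ queries.
\item[(b)] If $\pi$ is monotone, then for every $\eps$ there is a nonadaptive one-sided error $\eps$-tester with $O(\eps^{-k}(\log n)^{2d(k-1)})$ queries.
\end{enumerate}
\end{theorem}

Part (b) is included to complete the dichotomy, and we have not optimized it.

\begin{table}[ht]
\centering
\caption{Adaptive query complexity for small constant $\eps$. The bounds of~\cite{CNPV25} are for $k=3$.}\label{tab:results}
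\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Patterns of length $k$ & $d=1$ & $d=2$, \cite{CNPV25} & $d\ge2$, this paper\\ \hline
Monotone & $\Theta(\log n)$ \cite{BLW22} & $\mathrm{polylog}\,n$ & $\mathrm{polylog}\,n$\\ \hline
Nonmonotone & $n^{o(1)}$ \cite{NV24} & $\Omega(\sqrt n)$, $n^{4/5+o(1)}$ & $\Omega(n^{(d-1)/2})$, $O(n^{d-1/k})$\\ \hline
Almost all & $n^{o(1)}$ \cite{NV24} & --- & $n^{d-\Theta(1/k)}$\\ \hline
\end{tabular}
\end{table}

\subsection{Related work}

For $k=2$ the problem is monotonicity testing, whose complexity on hypergrids is $\Theta(d\log n)$ for constant $\eps$~\cite{CS13,CS14}. Longer monotone patterns on the line are studied in~\cite{NRRS19,BCLW19,BLW22}. Ben-Eliezer and Canonne~\cite{BC18} proved nonadaptive one-sided lower bounds on the line of $\Omega(n^{1-1/\Delta(\pi)})$ for nonmonotone $\pi$ and $\Omega(n^{1-1/(k-3)})$ for almost all $\pi$. The authors of~\cite{CNPV25} remark that their bounds for length $3$ extend to dimension $d$, giving $\Omega(n^{(d-1)/2})$ adaptively and $\Omega(n^{d-1})$ nonadaptively. Functions with few distinct values are easier to test, both on hypergrids~\cite{FN07} and on the line~\cite{CMV26}.

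Several ingredients of our proofs come from earlier work. Hiding a random permutation inside an antichain is the idea behind the adaptive lower bound of~\cite{CNPV25}. Theorem~\ref{thm:dichotomy}(a) combines it with the choice of signs in~\cite{BC18}, and part (b) builds on the dyadic sampling and median argument of~\cite{NRRS19,CNPV25}. Sparse linear systems are a standard source of testing lower bounds~\cite{BOT02,BHR05}, as is the matching of low-order statistics~\cite{RRSS09}. The unique-neighbor argument is familiar from expander codes~\cite{SS96}. The graph of position and value adjacencies of a pattern is due to Ahal and Rabinovich~\cite{AR08}, and encoding constraints along it is a common device in hardness proofs for pattern matching~\cite{BKM21,JOP21}. Long cycles are found by the depth-first search argument of~\cite{BKS12}.

\subsection{Technical ideas and challenges}

\paragraph{The upper bound.}
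A deleted point cannot always be given a harmless value. However, the entire hyperplane through it can be overwritten by a copy of a nearby hyperplane that contains no deleted point. So a far function still has $\Omega(n)$ disjoint appearances, and sampling finds one.

\paragraph{Going beyond one antichain.}
In the hard instances of~\cite{CNPV25}, the parts of an appearance lie on corresponding antichains. A tester can concentrate on those antichains, so such instances cannot require more than about $n^{d-1}$ queries. We need appearances whose parts lie at unrelated places in the whole grid, and are still tied to each other.

We store in $f$ a collection of $m=\Theta(k)$ tables with $\Theta(n^d)$ entries each. An appearance will correspond to a choice of one entry per table that forms a codeword of a linear code. Random tables contain no codeword. In the far instances we plant $\Theta(n^d)$ codewords and shuffle each table separately. Any $r=\Omega(k)$ entries of a random codeword are independent and uniform. A tester therefore learns nothing until it hits $r+1$ entries of the same planted codeword, and adaptivity does not help it to do so.

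\paragraph{Equations from inequalities.}
Consecutive positions of $\pi$ can be forced to use comparable points $p\preceq p'$, and consecutive values of $\pi$ can compare two monotone functions of such points. In two dimensions, $p_1$, $p_2$ and $p_1+p_2$ are all monotone, so a few consecutive positions can serve as an addition gate. This is what is missing on the line. An arbitrary table $T$ also becomes monotone if we store $(p_1+p_2,T(p))$ in lexicographic order.

All of this yields only inequalities. We arrange that every gate conserves the total of the labels passing through it. Summing over the network then shows that every inequality is tight.

\paragraph{Using a pattern that we did not design.}
The network must be found inside a random pattern, whose adjacency graph has few short cycles. Routing a prescribed circuit along long paths would cost a factor $\log k$. Instead we use constant-size trees attached to two long cycles, which we call buses. The buses supply the trees with their inputs and collect their outputs. The code is whichever one this embedding produces, and its independence property follows from the local sparsity of the random graph. A final counting argument rules out appearances that use the wrong parts of $f$.

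\subsection{Conclusions and open directions}

For most patterns, uniform sampling is optimal on every hypergrid of fixed dimension $d\ge2$, up to a constant factor in the saving in the exponent. Three questions remain.
\begin{enumerate}
\item \textbf{Dependence on the dimension.} For the Hamming distance the saving lies between $1/k$ and $Cd/k$. Which is closer to the truth when $d$ is large?
\item \textbf{Individual patterns.} Which parameter of $\pi$ determines the exponent? What is the shortest pattern that needs $n^{d-1+\Omega(1)}$ adaptive queries?
\item \textbf{The distance parameter.} Our $\eps$ is at most exponentially small in $k$. Does Theorem~\ref{thm:main} hold with $\eps=1/\mathrm{poly}(k)$?
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} compares the two distances. Section~\ref{sec:upper} contains the testers. Section~\ref{sec:tools} develops two tools for lower bounds and proves Theorem~\ref{thm:dichotomy}(a). Section~\ref{sec:main} proves Theorem~\ref{thm:main}, with the probabilistic estimates for random patterns deferred to Appendix~\ref{app:typical}.

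\section{Preliminaries}\label{sec:prelim}

Fix $k\ge2$ and $\pi\in\cS_k$. We call the positions $i\in[k]$ the \emph{legs} of $\pi$. A function on a grid is \emph{monotone} if it is nondecreasing or nonincreasing with respect to $\preceq$. Tuples of values are ordered lexicographically.

\subsection{Deletion and Hamming distances}

The \emph{Hamming distance} $\Ham(f)$ is the least number of values that must be changed to make $f$ $\pi$-free. The \emph{deletion distance} $\Del(f)$ is the least size of a set of points meeting every $\pi$-appearance. A \emph{matching} is a family of pairwise disjoint appearances. The largest matching has size between $\Del(f)/k$ and $\Del(f)$.

A tester \emph{for the deletion distance} only has to reject when $\Del(f)\ge\eps n^d$. Since $\Del(f)\le\Ham(f)$, lower bounds for such testers apply to ordinary testers as well. The two distances are equal for monotone patterns~\cite[Claim 2.2]{CNPV25}. In general we have the following.

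\begin{lemma}\label{lem:hamdel}
Every $f\colon[n]^d\to\R$ satisfies $\Ham(f)\le n^{d-1}\Del(f)$.
\end{lemma}

\begin{proof}
Let $D$ be a smallest set meeting all appearances, and let $I$ be the set of first coordinates of its points. If $I=[n]$, then $|D|\ge n$ and there is nothing to prove. Otherwise choose a nondecreasing map $\rho\colon[n]\to[n]\setminus I$ that fixes $[n]\setminus I$. Let $\psi$ apply $\rho$ to the first coordinate of a point, and set $f'=f\circ\psi$. Then $f'$ differs from $f$ in at most $|I|n^{d-1}$ points.

Suppose that $x_1\prec\dots\prec x_k$ is an appearance in $f'$. Then $\psi(x_1)\preceq\dots\preceq\psi(x_k)$, and these points are distinct because their $f$-values are. They form an appearance in $f$ that misses $D$, a contradiction.
\end{proof}

For $d=2$ the lemma is tight up to a constant factor, by the example with $\Del(f)=1$ and $\Ham(f)=\Theta(n)$ in~\cite[Claim 2.4]{CNPV25}.

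\section{Testing \texorpdfstring{$\pi$}{pi}-freeness of functions on hypergrids}\label{sec:upper}

Both testers in this section reject only when the queried points contain an appearance.

\subsection{Arbitrary patterns}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\Ham(f)\ge\eps n^d$, then $\Del(f)\ge\eps n$ by Lemma~\ref{lem:hamdel}. So there is a matching of size at least $K=\eps n/k$. If $K\le2$, query all points. Otherwise select each point independently with probability $\xi=(2/K)^{1/k}$. Accept if more than $6\xi n^d$ points are selected, and query the selected points if not.

The members of the matching are selected in full independently, each with probability $2/K$. The tester therefore fails with probability at most $e^{-2}+1/6<1/3$. It makes $O(\eps^{-1/k}n^{d-1/k})$ queries.
\end{proof}

Taking $K=\eps n^d/k$ gives the bound for the deletion distance used in Corollary~\ref{cor:exponent}.

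\subsection{Monotone patterns}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
By negating $f$ if necessary, assume that $\pi=(1,\dots,k)$. Let $h=\lceil\log_2n\rceil$ and $\Lambda=(h+1)^d$. A \emph{bridge} is a pair of boxes $(L,R)$ in $[2^h]^d$ whose sides, in each coordinate, are either the same singleton or the left and right halves of a dyadic interval. Then $|L|=|R|$, and every point of $L$ is $\preceq$ every point of $R$. Each pair $x\preceq x'$ lies in $L\times R$ for exactly one bridge. Each point lies in $L$ for at most $\Lambda$ bridges, so $\sum_{(L,R)}|R|\le\Lambda(2n)^d$.

A \emph{trial} picks $x_1\in[n]^d$ uniformly. For $i=1,\dots,k-1$, it picks a uniform bridge with $x_i\in L$ and a uniform point $x_{i+1}\in R$. It queries those $x_i$ that lie in $[n]^d$.

Let $f$ be $\eps$-far. The two distances agree, so there is a matching $\mathcal M_k$ of size at least $\eps n^d/k$. Put $\eta=\eps/(2^{d+1}k^2\Lambda)$. For $i=k-1,\dots,1$, obtain $\mathcal M_i$ from $\mathcal M_{i+1}$ as follows. For each bridge, among the members $(c_1,\dots,c_k)$ with $(c_i,c_{i+1})\in L\times R$, discard the $\lfloor\eta|R|\rfloor$ with the largest $f(c_{i+1})$, or all of them if there are fewer. At most $\eps n^d/(2k)$ members are discarded in total, so $|\mathcal M_1|\ge\eps n^d/(2k)$.

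Suppose that $x_i$ is the $i$th point of a member of $\mathcal M_i$, and let $(L,R)$ be the bridge of its $i$th and $(i+1)$st points. By construction, more than $\eta|R|$ points of $R$ are $(i+1)$st points of members of $\mathcal M_{i+1}$ and have value greater than $f(x_i)$. The trial moves to one of them with probability at least $\eta/\Lambda$. Hence it finds an appearance with probability at least $\frac{\eps}{2k}(\eta/\Lambda)^{k-1}$, and $O(\eps^{-k}\Lambda^{2(k-1)})$ trials suffice.
\end{proof}

\section{Lower bounds for nonmonotone patterns}\label{sec:tools}

From now on $d\ge2$, and $n$ is large in terms of $k$ and $d$. Put
\[
\nu=\lfloor n/k\rfloor,\qquad X=\{0,\dots,\nu-1\}^d,\qquad N=|X|=\Theta(n^d).
\]
Elements of $X$ are called \emph{addresses}.

\subsection{Cells}

Fix a partition of $[k]$ into intervals, called \emph{blocks}. Let $B(i)$ be the block containing leg $i$.

\begin{lemma}\label{lem:cells}
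There are maps $\leg\colon[n]^d\to[k]$, $\addr\colon[n]^d\to X$, and $\pt\colon[k]\times X\to[n]^d$, with $\leg(\pt(i,p))=i$ and $\addr(\pt(i,p))=p$, such that the following hold.
\begin{enumerate}
\item[(a)] If $x\preceq x'$, then either $B(\leg(x))$ precedes $B(\leg(x'))$, or these blocks are equal and $\addr(x)\preceq\addr(x')$.
\item[(b)] For any choice of an address $p_B$ for each block $B$, we have $\pt(1,p_{B(1)})\prec\dots\prec\pt(k,p_{B(k)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a block $\{b+1,\dots,b+\tau\}$ and $j\in[\tau]$, let
\[
\pt(b+j,p)=(b\nu+\tau p_1+j,\ b\nu+1+p_2,\ \dots,\ b\nu+1+p_d).
\]
This gives (b). Every integer in $[k\nu]$ is the first coordinate of $\pt(i,p)$ for exactly one pair $(i,p_1)$. Given $x$, use the smaller of $k\nu$ and its first coordinate to determine $\leg(x)=i$ and $p_1$. Let $B(i)$ start at $b+1$. For $l\ge2$, subtract $b\nu+1$ from the $l$th coordinate of $x$, and let $p_l$ be the nearest element of $\{0,\dots,\nu-1\}$. Set $\addr(x)=p$. The block is nondecreasing in $x$, and within a block so is each $p_l$. This gives (a).
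\end{proof}

The set $\leg^{-1}(i)$ is \emph{cell $i$}. We specify a function on $[n]^d$ by giving functions $F_1,\dots,F_k$ on $X$ and setting
\begin{equation}\label{eq:f}
f(x)=F_{\leg(x)}(\addr(x)).
\end{equation}
If $F_i$ is monotone, then $f$ is monotone on cell $i$, in the same direction. In each construction the $F_i$ take values in a finite totally ordered set that does not depend on the random choices. We fix an order-preserving embedding of this set in $\R$.

\subsection{Shuffled tables}

Let $Y\subseteq X$ be partitioned into classes of size at least $S$, and let $\cP$ be a distribution on $m$-tuples of symbols. A \emph{shuffled $\cP$-instance} consists of $m$ tables and is drawn as follows. For each $w\in Y$, draw $(b_1(w),\dots,b_m(w))$ from $\cP$. For each $u\in[m]$, draw a uniform permutation $\sigma_u$ of $Y$ that preserves each class. All draws are independent. The \emph{entry} of table $u$ at address $\sigma_u(w)$ is the pair $(w,b_u(w))$, and $w$ is its \emph{owner}.

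\begin{lemma}\label{lem:birthday}
Fix $r\ge1$ and $c\in(0,1]$. Suppose that for every large $n$ we have such a set $Y$, distributions $\cP_0,\cP_1$, and a rule turning instances into functions $f\colon[n]^d\to\R$, with the following properties.
\begin{enumerate}
\item[(i)] Each value $f(x)$ depends on at most one entry, whose location is determined by $x$.
\item[(ii)] $\cP_0$ and $\cP_1$ have the same marginal on every set of $r$ coordinates.
\item[(iii)] Under $\cP_0$, the function $f$ is $\pi$-free with probability $1-o(1)$.
\item[(iv)] Under $\cP_1$, we have $\E[\Del(f)]\ge cn^d$.
\end{enumerate}
Then every $(c/2)$-tester for the deletion distance makes $\Omega_{r,c}(S^{1-1/(r+1)})$ queries.
\end{lemma}

\begin{proof}
Since $\Del(f)\le n^d$, under $\cP_1$ we have $\Del(f)\ge cn^d/2$ with probability at least $c/2$. Repeat the tester $O(\log(2/c))$ times to reduce its error to $c/16$. Its rejection probabilities under $\cP_0$ and $\cP_1$ then differ by at least $c/4$ for large $n$. Fix its coins so that this remains true. By (i), we obtain a deterministic algorithm that reads $q$ distinct entries, where $q$ is at most a constant times the query complexity. We may assume that $q\le S/2$.

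Condition on the entries read so far, and let the next one be at address $p$ of table $u$. Under either distribution, its owner $w$ is uniform among the members of the class of $p$ that have not yet occurred as owners in table $u$. If $w$ has occurred fewer than $r$ times before, then by (ii) the conditional law of $b_u(w)$ is also the same in both cases. The two runs can thus be coupled to agree until some owner occurs $r+1$ times.

Given the past, any particular $w$ owns the next entry with probability at most $1/(S-q)\le2/S$. So the entries read at $r+1$ specified steps have a common owner with probability at most $(2/S)^r$. It follows that $c/4\le\binom q{r+1}(2/S)^r$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}(a)}

Let $\Delta=\Delta(\pi)\ge2$ be attained at legs $i,i+1$, whose values are $v_-<v_+$ in some order. The blocks are $\{i,i+1\}$ and singletons. We use $\Delta$ tables. One belongs to both legs $i$ and $i+1$, and one belongs to each of the $\Delta-1$ legs with value strictly between $v_-$ and $v_+$.

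Let $|p|$ be the coordinate sum of $p$. There are at most $d\nu$ level sets of $|p|$ in $X$. The classes are the level sets of size at least $S=\nu^{d-1}/(2d)$, and $Y$ is their union, so $|Y|\ge N/2$. Let $\cP_0$ and $\cP_1$ be uniform on the vectors in $\Z_\Delta^\Delta$ with coordinate sum $1$ and $0$, respectively. Any $\Delta-1$ coordinates are uniform and independent in both cases.

Define the \emph{key} $\lambda_u(p)$ to be $(|p|,w,b_u(w))$ if $p\in Y$ and $w$ is the owner of $p$ in table $u$. For $p\notin Y$, let it be $(|p|,p,0)$ in the first table and $(|p|,p,1)$ in the others. Fix arbitrary total orders on $X$ and $\Z_\Delta$. Then $\lambda_u(p)$ is strictly increasing in $p$. With $\bar p=(\nu-1,\dots,\nu-1)-p$, the key $\lambda_u(\bar p)$ is strictly decreasing.

If $\pi(j)<v_-$, let $F_j$ be the constant $(-\infty,\pi(j))$. If $\pi(j)>v_+$, let it be $(+\infty,\pi(j))$. Any other leg $j$ has a table $u$, and $F_j(p)$ is either $(\lambda_u(p),\pi(j))$ or $(\lambda_u(\bar p),\pi(j))$. For $j\le i$ we take the decreasing version exactly when $\pi(j)<\pi(j+1)$. For $j\ge i+1$ we take it exactly when $\pi(j-1)<\pi(j)$. Legs $i$ and $i+1$ thus get the same version.

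Consider an appearance $x_1\prec\dots\prec x_k$. For $j<i$, the points $x_j$ and $x_{j+1}$ cannot both lie in cell $j$, since $F_j$ is constant or runs in the wrong direction. By induction and Lemma~\ref{lem:cells}(a), for each $j\le i$ the point $x_j$ lies in a cell of $B(j)$ or of a later block. Symmetrically, $x_{i+1}$ lies in a cell of $B(i+1)$ or of an earlier block.

So $x_i$ and $x_{i+1}$ both lie in cells of $\{i,i+1\}$. Their addresses are equal, as otherwise their keys would be ordered the wrong way. Their values are therefore $(\lambda,v_-)$ and $(\lambda,v_+)$ for some key $\lambda$. The appearance has $\Delta-1$ distinct values between these two, so $\lambda$ occurs in every table.

Under $\cP_0$ no key occurs in every table, because constant vectors in $\Z_\Delta^\Delta$ have sum $0$. Hence $f$ is $\pi$-free. Under $\cP_1$, each $w\in Y$ has a constant vector with probability $\Delta^{2-\Delta}$. Such a $w$ gives an appearance by Lemma~\ref{lem:cells}(b): use the address carrying its key in each block that has a table, and the address $w$ in the other blocks. These appearances are disjoint, so $\E[\Del(f)]\ge\Delta^{2-\Delta}N/2$. Lemma~\ref{lem:birthday} with $r=\Delta-1$ completes the proof. \qed

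\section{A nearly linear lower bound for almost all patterns}\label{sec:main}

In this section $k$ is larger than a suitable absolute constant.

\subsection{Typical patterns}

Let $t$ be an absolute constant divisible by $8$, to be fixed by Lemma~\ref{lem:typical}. Partition $[k]$ into $M=\lfloor k/t\rfloor$ \emph{full} blocks of $t$ consecutive legs, followed by at most one shorter block. Split each full block into eight consecutive \emph{slots} of $t/8$ legs, numbered $1,\dots,8$ from left to right. A \emph{link} is a pair of legs whose values are $2v-1$ and $2v$ for some $v$. The links are pairwise disjoint. Put $m=\lfloor M/200\rfloor$.

For legs $i,j$, let $\dist(i,j)=|i-j|+|\pi(i)-\pi(j)|$. Let $\kappa$ be the number of pairs of distinct legs at distance at most $2t^2+8$. A leg is \emph{isolated} if no other leg is within distance $t+4\kappa$ of it. A full block is \emph{clean} if all its legs are isolated.

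\begin{lemma}\label{lem:typical}
There are absolute constants $t$ and $\gamma\in(0,1/(2t)]$ such that almost all $\pi\in\cS_k$ satisfy the following.
\begin{enumerate}
\item[(R1)] There are at least $150m$ clean blocks.
\item[(R2)] For any disjoint sets $\mathcal A,\mathcal A'$ of at least $m/10$ full blocks each, and any $\alpha,\alpha'\in[8]$, some link joins slot $\alpha$ of a block in $\mathcal A$ to slot $\alpha'$ of a block in $\mathcal A'$.
\item[(R3)] Any $v$ full blocks, where $1\le v\le\gamma M$, together contain fewer than $8v/7$ links.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:typical}. For the rest of the section, fix $\pi$ satisfying (R1)--(R3). The next lemma shows that appearances have to use the intended cells.

\begin{lemma}\label{lem:rigid}
Let $f$ be given by \eqref{eq:f}. Suppose that every $F_i$ is monotone, and that all values of $F_i$ are below all values of $F_j$ whenever $\lceil\pi(i)/2\rceil<\lceil\pi(j)/2\rceil$. Then in every $\pi$-appearance $x_1\prec\dots\prec x_k$, we have $\leg(x_i)=i$ for all isolated legs $i$.
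\end{lemma}

\begin{proof}
Let $\varphi(i)=\leg(x_i)$. The block of $\varphi(i)$ is nondecreasing in $i$, and $\lceil\pi(\varphi(i))/2\rceil$ is nondecreasing in $\pi(i)$. For each cell, list the legs that $\varphi$ maps to it in increasing order, and call two consecutive members of the list a \emph{repeat}. There are $E=k-|\varphi([k])|$ repeats in total. The $\pi$-values along each list are monotone, since $f$ is monotone on the cell.

We first bound $E$. Suppose that the cells of some block contain $e\ge1$ repeats. The legs mapped to this block form an interval of at most $t+e$ positions. In each of its at most $t$ cells, the differences $|i-j|$ over the repeats $\{i,j\}$ therefore sum to at most $t+e-1\le te$. Summing over all blocks gives $\sum|i-j|\le t^2E$.

Now group the cells by the value of $\lceil\pi(\cdot)/2\rceil$. If a group contains $e\ge1$ repeats, the legs mapped to it occupy an interval of at most $2+e$ values. Since the lists are monotone, each of its at most two cells contributes at most $e+1\le2e$ to $\sum|\pi(i)-\pi(j)|$. Hence $\sum|\pi(i)-\pi(j)|\le4E$.

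The total distance of the repeats is thus at most $(t^2+4)E$. At least half of them have distance at most $2t^2+8$, so $E\le2\kappa$.

Suppose that $\varphi(i)$ lies in the $b$th block. The legs $1,\dots,i$ are mapped into the first $b$ blocks, so $i-E\le bt$. The legs $i,\dots,k$ are mapped into the blocks from the $b$th onward, so $k-i+1-E\le k-(b-1)t$. It follows that $|i-\varphi(i)|\le t-1+E$. The same argument in the order of values gives $|\pi(i)-\pi(\varphi(i))|\le1+E$. Therefore $\dist(i,\varphi(i))\le t+4\kappa$, and $\varphi(i)=i$ if $i$ is isolated.
\end{proof}

\subsection{Finding a network in the pattern}

We select some clean blocks, called \emph{nodes}, and some links between them, called \emph{wires}. Each wire is directed. Its tail is an \emph{output} of one node and its head is an \emph{input} of another. Inputs and outputs are called \emph{ports}. There are two kinds of nodes.
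\begin{itemize}
\item A \emph{data node} has seven inputs, one in each of slots $1,\dots,7$, and one output, in slot $8$.
\item A \emph{gate} has a \emph{main input} in slot $1$ and a \emph{main output} in slot $8$. In slot $2$ it has either one \emph{side input}, or any number (possibly zero) of \emph{side outputs}.
\end{itemize}
In every node, all inputs precede all outputs.

\begin{definition}\label{def:network}
A \emph{network} consists of two buses and $m$ gadgets, all disjoint as sets of nodes.

The \emph{high bus} and the \emph{low bus} are cycles of gates, in which each main output is wired to the next main input. A set $Z$ of $3m$ gates on the low bus are called \emph{secrets}.

A \emph{gadget} consists of a data node $u$, a gate called the \emph{decoder}, and seven \emph{rows} $(u,1),\dots,(u,7)$. Each row consists of three gates, namely two \emph{adders} and an \emph{encoder}. The wires are as follows.
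\begin{enumerate}
\item Each row uses three distinct secrets $z_1,z_2,z_3$. Side outputs of $z_1$ and $z_2$ feed the main and side inputs of the first adder. The output of the first adder and a side output of $z_3$ feed the main and side inputs of the second adder.
\item In row $(u,\ell)$, a side output of a gate on the high bus feeds the main input of the encoder, and the second adder feeds its side input. The encoder feeds the $\ell$th input of $u$.
\item The data node feeds the main input of the decoder. The main output of the decoder feeds the side input of a gate on the high bus. Its side output feeds the side input of a gate on the low bus.
\end{enumerate}
A secret may be used by any number of rows. The bus gates in items 2 and 3 are not secrets, and each is used only once. There are no other wires.
\end{definition}

\begin{lemma}\label{lem:embed}
The pattern $\pi$ contains a network.
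\end{lemma}

\begin{proof}
Let $\theta=\lceil m/10\rceil$. By (R1), there are three disjoint sets of $50m$ clean blocks.

\emph{The buses.} In the first set, draw an arc from $B$ to $B'\ne B$ if a link joins slot $8$ of $B$ to slot $1$ of $B'$. By (R2), there is an arc from any set of $\theta$ blocks to any disjoint set of $\theta$ blocks. Run a depth-first search until the numbers of finished and unvisited blocks are equal. No arc goes from a finished block to an unvisited one, so both numbers are less than $\theta$. The stack is then a directed path on more than $50m-2\theta$ blocks. An arc from its last $\theta$ blocks to its first $\theta$ blocks closes a cycle of length at least $50m-4\theta\ge16m$. This cycle is the high bus. The low bus is found in the second set in the same way.

\emph{The gadgets.} View a gadget, together with the bus gates it touches, as a tree rooted at the data node, in which the $21$ uses of secrets are separate leaves. Every vertex of this tree has at most eight children. Apart from the secrets, the tree has $8$ vertices on the high bus, one on the low bus, and $23$ off the buses. Reserve a separate \emph{pool} of $2m$ blocks for each of these vertices, on the appropriate bus or in the third set. Reserve three further pools $Z_1,Z_2,Z_3$ of $m$ blocks each on the low bus, and let $Z$ be their union. The $j$th secret of every row is taken from $Z_j$.

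We place the gadgets one at a time. A block is \emph{available} if it is a secret or has not been used by an earlier gadget. Each pool always has at least $m$ available blocks. Working up from the leaves, call an available block in the pool of a vertex \emph{good} for that vertex if, for each child, it has a link through the prescribed slots to a block that is good for the child.

We claim that every vertex has at least $\theta$ good blocks. This is clear for leaves. If it holds for the children of a vertex, then by (R2) each child disqualifies at most $\theta-1$ available blocks. At least $m-8(\theta-1)\ge m/5\ge\theta$ remain. We can now choose good blocks and links from the root downward.

Every wire has an end in a slot that no other wire uses, so the chosen links are distinct.
\end{proof}

Fix such a network, and identify its data nodes with $[m]$. Note that it does not depend on $d$ or $n$.

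\subsection{From tables to functions}

Let $\omega=\lfloor d/2\rfloor$ and $Q=\nu^\omega$. Since $d\ge2$, we have $\omega\ge1$ and $N\le Q^3$. For an address $p$, let $a(p)$ be the integer with base-$\nu$ digits $p_1,\dots,p_\omega$, let $y(p)$ be the integer with digits $p_{\omega+1},\dots,p_{2\omega}$, and let
\[
s(p)=a(p)+y(p)+p_d.
\]
For $d=2$, the \emph{parameters} $a(p)$ and $y(p)$ are simply the two coordinates of $p$. In general they are nondecreasing in $p$, and the pair $(a,y)$ takes each value in $\{0,\dots,Q-1\}^2$ exactly $N/Q^2$ times. The function $s$ is strictly increasing. It takes each value at most $N/Q$ times, because $s(p)$ and $p_{\omega+1},\dots,p_d$ determine $p$.

Let $T_u\colon X\to\{0,\dots,Q-1\}^7$, for $u\in[m]$, be arbitrary tables. We give each port $i$ a \emph{label function} $g_i\colon X\to\Z^2$. Here $\Z^2$ is ordered lexicographically, and this order is compatible with addition. Write $\hi=(1,0)$ and $\lo=(0,1)$.

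\paragraph{Data nodes.} The $\ell$th input of $u$ has label $(s(p),T_u(p)_\ell)$. The label of its output is the sum of these seven labels.

\paragraph{Gates.} Each gate has a pair of units $(\mathbf e,\mathbf e')$. This pair is $(\hi,\hi)$ on the high bus, $(\lo,\lo)$ on the low bus and for adders, and $(\hi,\lo)$ for encoders and decoders. With $a=a(p)$ and $y=y(p)$, the labels are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
& main input & each side port & main output\\ \hline
gate with a side input & $a\mathbf e$ & $y\mathbf e'$ & $a\mathbf e+y\mathbf e'$\\
gate with $\tau\ge0$ side outputs & $a\mathbf e+\tau y\mathbf e'$ & $y\mathbf e'$ & $a\mathbf e$
\end{tabular}
\end{center}

Every label function is nondecreasing. For data nodes this holds whatever the table is, since $s$ is strictly increasing. Moreover, every node satisfies the conservation law
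\begin{equation}\label{eq:conserve}
\sum_{\text{inputs }i}g_i(p)=\sum_{\text{outputs }i}g_i(p)\qquad\text{for all }p\in X.
\end{equation}

For both ends $i$ of a wire, let $\chi_i=1$ if the tail has the smaller $\pi$-value, and let $\chi_i=-1$ otherwise. If $i$ is not a port, let $g_i=0$ and $\chi_i=1$. Define $f$ by \eqref{eq:f} with
\[
F_i(p)=\big(\lceil\pi(i)/2\rceil,\ \chi_i\,g_i(p),\ \pi(i)\big).
\]
This function satisfies the hypotheses of Lemma~\ref{lem:rigid}, and each of its values depends on at most one table entry $T_u(p)$.

A \emph{circulation} is a choice of an address $p_B$ for every block $B$ such that the two ends of each wire receive the same label.

\begin{lemma}\label{lem:tight}
If $(p_B)$ is a circulation, then the points $\pt(i,p_{B(i)})$, $i\in[k]$, form a $\pi$-appearance in $f$. Conversely, if $f$ has a $\pi$-appearance, then a circulation exists.
\end{lemma}

\begin{proof}
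The points given by a circulation form a chain by Lemma~\ref{lem:cells}(b). Two legs that are not linked are ordered correctly by the first component of $F_i$. Two linked legs agree in the first two components and are ordered correctly by the third.

Conversely, let $x_1\prec\dots\prec x_k$ be an appearance, and put $p^i=\addr(x_i)$. Nodes are clean, so Lemma~\ref{lem:rigid} gives $\leg(x_i)=i$ for every port $i$. By the choice of the signs $\chi_i$,
\begin{equation}\label{eq:wire}
g_i(p^i)\le g_j(p^j)\qquad\text{for every wire with tail $i$ and head $j$.}
\end{equation}
For a node $B$, let $p_B=p^i$, where $i$ is the last input of $B$. Inputs precede outputs, so Lemma~\ref{lem:cells}(a) gives $p^i\preceq p_B$ for all inputs $i$ of $B$, and $p_B\preceq p^i$ for all its outputs. Since labels are nondecreasing, \eqref{eq:conserve} yields
\begin{equation}\label{eq:node}
\sum_{\text{inputs}}g_i(p^i)\le\sum_{\text{inputs}}g_i(p_B)=\sum_{\text{outputs}}g_i(p_B)\le\sum_{\text{outputs}}g_i(p^i).
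\end{equation}
Summing \eqref{eq:node} over the nodes shows that the total label of all inputs is at most that of all outputs. Summing \eqref{eq:wire} over the wires shows the reverse. Hence all these inequalities are equalities, term by term. That is, $g_i(p^i)=g_i(p_{B(i)})$ for every port, and \eqref{eq:wire} is tight for every wire. With arbitrary addresses for the remaining blocks, $(p_B)$ is a circulation.
\end{proof}

Following the wires of a row $(u,\ell)$ with secrets $z_1,z_2,z_3$, we see that every circulation satisfies
\begin{equation}\label{eq:row}
T_u(p_u)_\ell=y(p_{z_1})+y(p_{z_2})+y(p_{z_3}).
\end{equation}

\subsection{The two distributions}

We use shuffled instances with $Y=X$ as a single class, so $S=N$. The symbols are the elements of $\{0,\dots,Q-1\}^7$, and $T_u(\sigma_u(w))=b_u(w)$.
\begin{itemize}
\item Under $\cP_0$, all $7m$ numbers $b_u(w)_\ell$ are uniform and independent.
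\item Under $\cP_1$, draw independent uniform numbers $\zeta(z)\in\{0,\dots,Q-1\}$ for $z\in Z$, afresh for each owner $w$. For a row $(u,\ell)$ with secrets $z_1,z_2,z_3$, set
\[
b_u(w)_\ell=\big(\zeta(z_1)+\zeta(z_2)+\zeta(z_3)\big)\bmod Q.
\]
\end{itemize}
Let $r=\lfloor\gamma M/25\rfloor$, so that $1\le r\le m$. We verify conditions (ii)--(iv) of Lemma~\ref{lem:birthday}.

\begin{claim}\label{clm:indep}
Under $\cP_1$, any $r$ of the symbols $b_1(w),\dots,b_m(w)$ are uniform and independent.
\end{claim}

\begin{proof}
Let $I$ be a nonempty set of at most $7r$ rows. We show that some secret is used by exactly one row of $I$. If not, these rows use at most $3|I|/2$ secrets. Together with the $2|I|$ adders, they form a set of $v\le7|I|/2\le\gamma M$ blocks. Each row contributes four links inside this set: three from its secrets and one between its adders. As $4|I|\ge8v/7$, this contradicts (R3).

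The sum modulo $Q$ in a row with such a secret is uniform, even given all the other secrets. It is therefore independent of the other rows of $I$. Remove this row and apply induction.
\end{proof}

\begin{claim}\label{clm:yes}
Under $\cP_0$, the function $f$ is $\pi$-free with probability at least $1-Q^{-m}$.
\end{claim}

\begin{proof}
The table entries are uniform and independent. There are $N^m\le Q^{3m}$ choices for the addresses $p_u$ of the data nodes, and $Q^{3m}$ choices for the numbers $y(p_z)$, $z\in Z$. Each combined choice satisfies all $7m$ equations \eqref{eq:row} with probability at most $Q^{-7m}$. So a circulation exists with probability at most $Q^{-m}$, and Lemma~\ref{lem:tight} applies.
\end{proof}

\begin{claim}\label{clm:no}
Under $\cP_1$, we have $\E[\Del(f)]\ge cn^d$ for some $c=c(k,d)>0$.
\end{claim}

\begin{proof}
We try to build a circulation from each owner, and then show that many of the resulting appearances are disjoint.

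\emph{A flow for each owner.} Fix an owner $w$ with numbers $\zeta(z)$. Put $p_u=\sigma_u(w)$ and $s_u=s(p_u)$. Assign elements of $\Z^2$ to the wires of the gadgets as follows.
\begin{itemize}
\item Each side output of a secret $z$ carries $\zeta(z)\,\lo$.
\item The wire from the high bus into row $(u,\ell)$ carries $s_u\,\hi$.
\item Adders, encoders, and data nodes output the sum of their inputs.
\item A decoder with input $(\alpha,\alpha')$ sends $\alpha\,\hi$ to the high bus and $\alpha'\,\lo$ to the low bus.
\end{itemize}
Each gadget returns to each bus exactly what it takes from it. For each bus, draw an independent uniform integer \emph{offset} in $[Q/3,2Q/3]$, and put this multiple of the unit of the bus on one fixed wire of its cycle. Conservation now determines the values on all wires of the cycle, and these are consistent.

The flow prescribes integer parameters $(a,y)$ for every gate. The only exception is the parameter $y$ of a bus gate with no side port, which we draw uniformly from $\{0,\dots,Q-1\}$. These additional draws are independent for different owners.

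\emph{Small owners give circulations.} Let $\delta=1/(100m)$. Call $w$ \emph{small} if all $\zeta(z)$ and all $s_u$ are at most $\delta Q$. We have $s(p)\le\delta Q$ whenever all coordinates of $p$ are at most $\delta\nu/3-1$. So, for large $n$, an owner is small with probability at least
\[
\beta=\delta^{3m}(\delta/4)^{dm}.
\]

Let $w$ be small. The sums defining $b_u(w)$ do not wrap around modulo $Q$, so the labels of data node $u$ at address $p_u$ agree with the flow. The amount on any wire of a bus differs from its offset by at most $21m\delta Q=0.21Q$. The parameters of adders, encoders, and decoders, and the parameters $y$ of bus gates with side ports, lie between $0$ and $21\delta Q$. Hence all prescribed parameters lie in $\{0,\dots,Q-1\}$.

Give each gate a uniformly random address with its prescribed parameters, and give each block outside the network a uniformly random address. The result is a circulation. By Lemma~\ref{lem:tight} it gives an appearance $A_w$.

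\emph{Collisions are rare.} Let $w\ne w'$. If both are small, then $A_w$ and $A_{w'}$ meet only if they use the same address in some block. This never happens at a data node, because $\sigma_u$ is a permutation. In a block outside the network it happens with probability $1/N$.

Consider a gate, and condition on all choices made for $w'$. The variables of $w$, namely the $\zeta(z)$, the $s_u$, the offsets, and the freely drawn $y$'s, remain independent. None of them takes any value with probability more than $4/Q$. For $s_u$ this holds because $p_u$ is uniform on $N-1$ addresses.

The prescribed parameters of the gate are integer linear forms in these variables. The form $y$ is nonzero, and the form $a$ involves a variable that $y$ does not. Indeed:
\begin{itemize}
\item For a bus gate, $a$ involves the offset, while $y$ is one of $\zeta(z)$, $s_u$, $7s_u$, a sum of $21$ terms $\zeta(z)$, or a freely drawn variable.
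\item For the two adders of a row, $(a,y)$ is $(\zeta(z_1),\zeta(z_2))$ and $(\zeta(z_1)+\zeta(z_2),\zeta(z_3))$.
\item For an encoder or a decoder, $a$ is $s_u$ or $7s_u$, and $y$ is a nonempty sum of terms $\zeta(z)$.
\end{itemize}
So $w$ prescribes the same parameters as $w'$ with probability at most $16/Q^2$. If it does, and both owners are small, their addresses coincide with probability $Q^2/N$. There are at most $k$ blocks, so
\[
\Pr[\,w,w'\text{ are small and }A_w\cap A_{w'}\ne\emptyset\,]\le16k/N.
\]

Finally, take a fixed set of $J=\lfloor\beta N/(16k)\rfloor$ owners. Keep the appearances of the small ones, and discard one appearance from each intersecting pair. What remains is a matching, of expected size at least
\[
\beta J-\frac{J^2}2\cdot\frac{16k}N\ \ge\ \frac{\beta J}2=\Omega(n^d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:typical}, almost all $\pi\in\cS_k$ satisfy (R1)--(R3). For such a pattern and any $d\ge2$, the construction satisfies condition (i) of Lemma~\ref{lem:birthday}. Claims~\ref{clm:indep}, \ref{clm:yes}, and~\ref{clm:no} give conditions (ii), (iii), and (iv). So for $\eps=c/2$, every $\eps$-tester for the deletion distance makes $\Omega(N^{1-1/(r+1)})$ queries. Since $N=\Theta(n^d)$ and $r+1>\gamma M/25\ge\gamma k/(50t)$, the theorem holds with $C=50t/\gamma$.
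\end{proof}

\begin{thebibliography}{CNPV25}
\small
\bibitem[AR08]{AR08} S. Ahal and Y. Rabinovich. On complexity of the subpattern problem. \emph{SIAM J. Discrete Math.}, 22(2):629--649, 2008.
\bibitem[BC18]{BC18} O. Ben-Eliezer and C. L. Canonne. Improved bounds for testing forbidden order patterns. In \emph{SODA}, 2018. arXiv:1710.10660.
\bibitem[BCLW19]{BCLW19} O. Ben-Eliezer, C. L. Canonne, S. Letzter, and E. Waingarten. Finding monotone patterns in sublinear time. In \emph{FOCS}, 2019.
\bibitem[BHR05]{BHR05} E. Ben-Sasson, P. Harsha, and S. Raskhodnikova. Some 3CNF properties are hard to test. \emph{SIAM J. Comput.}, 35(1), 2005.
\bibitem[BKM21]{BKM21} B. A. Berendsohn, L. Kozma, and D. Marx. Finding and counting permutations via CSPs. \emph{Algorithmica}, 2021. arXiv:1908.04673.
\bibitem[BKS12]{BKS12} I. Ben-Eliezer, M. Krivelevich, and B. Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B}, 2012. arXiv:1005.5171.
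\bibitem[BLW22]{BLW22} O. Ben-Eliezer, S. Letzter, and E. Waingarten. Finding monotone patterns in sublinear time, adaptively. In \emph{ICALP}, 2022. arXiv:1911.01169.
\bibitem[BOT02]{BOT02} A. Bogdanov, K. Obata, and L. Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. In \emph{FOCS}, 2002.
\bibitem[CMV26]{CMV26} H. Chandramouleeswaran, G. Mishra, and N. Varma. Testing permutation pattern properties on arrays with few distinct values. arXiv:2612.11639, 2026.
\bibitem[CNPV25]{CNPV25} H. Chandramouleeswaran, I. Newman, T. Pelleg, and N. Varma. Testing forbidden order-pattern properties on hypergrids. arXiv:2510.22845, 2025.
\bibitem[CS13]{CS13} D. Chakrabarty and C. Seshadhri. Optimal bounds for monotonicity and Lipschitz testing over hypercubes and hypergrids. In \emph{STOC}, 2013.
\bibitem[CS14]{CS14} D. Chakrabarty and C. Seshadhri. An optimal lower bound for monotonicity testing over hypergrids. \emph{Theory Comput.}, 10, 2014.
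\bibitem[FN07]{FN07} E. Fischer and I. Newman. Testing of matrix-poset properties. \emph{Combinatorica}, 27(3), 2007.
\bibitem[JOP21]{JOP21} V. Jel\'inek, M. Opler, and J. Pek\'arek. Long paths make pattern-counting hard, and deep trees make it harder. arXiv:2111.03479, 2021.
\bibitem[Knu68]{Knuth68} D. E. Knuth. \emph{The Art of Computer Programming, Volume 1}. Addison-Wesley, 1968.
\bibitem[MT04]{MT04} A. Marcus and G. Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A}, 107(1), 2004.
\bibitem[NRRS19]{NRRS19} I. Newman, Y. Rabinovich, D. Rajendraprasad, and C. Sohler. Testing for forbidden order patterns in an array. \emph{Random Struct. Algorithms}, 55(2), 2019.
\bibitem[NV24]{NV24} I. Newman and N. Varma. Strongly sublinear algorithms for testing pattern freeness. \emph{TheoretiCS}, 2024. arXiv:2106.04856.
\bibitem[RRSS09]{RRSS09} S. Raskhodnikova, D. Ron, A. Shpilka, and A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM J. Comput.}, 39(3), 2009.
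\bibitem[SS96]{SS96} M. Sipser and D. A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory}, 42(6), 1996.
\end{thebibliography}

\appendix
\section{Missing proof from Section~\ref{sec:main}}\label{app:typical}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Let $\pi\in\cS_k$ be uniform. In this appendix, $o(1)$ refers to $k\to\infty$. We choose $t$ first and then $\gamma$.

\emph{Property (R2).} The links form a uniformly random perfect matching of the legs, after adding a dummy partner for the leg of value $k$ when $k$ is odd. Fix $\mathcal A,\mathcal A',\alpha,\alpha'$, and let $U,U'$ be the two disjoint sets of legs in the specified slots. For large $k$, each has size at least $mt/80\ge k/20000$.

Repeatedly take a leg of $U$ whose partner is unknown and reveal its partner, stopping if the partner lies in $U'$. Each step uses up at most two legs of $U$, so at least $\lfloor k/40000\rfloor$ steps are possible. Until the process stops, all legs of $U'$ are still unmatched, so each step stops it with probability at least $1/20000$. Hence no link joins $U$ to $U'$ with probability at most $e^{-c_0k}$, where $c_0>0$ does not depend on $t$.

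There are at most $64\cdot4^{k/t}$ choices of $\mathcal A,\mathcal A',\alpha,\alpha'$. Fix a multiple $t$ of $8$ with $(\ln4)/t<c_0$. Then (R2) fails with probability $o(1)$.

\emph{Property (R3).} Fix $v\le\gamma M$ full blocks, and let $h=\lceil8v/7\rceil$. Any $h$ specified pairs of values all land in these blocks with probability at most $(vt/k)^{2h}\le(v/M)^{2h}$. The number of ways to specify the pairs is at most $(ek/(2h))^h\le(2tM/v)^h$. Provided that $2t\gamma\le1$, the blocks contain at least $h$ links with probability at most $(2tv/M)^{8v/7}$.

There are at most $(eM/v)^v$ sets of $v$ blocks. So (R3) fails with probability at most
\[
\sum_{1\le v\le\gamma M}\Big(e\,(2t)^{8/7}(v/M)^{1/7}\Big)^v.
\]
Choose $\gamma\le1/(2t)$ with $e(2t)^{8/7}\gamma^{1/7}\le1/2$. The $v$th term is then at most $2^{-v}$, and it tends to $0$ for each fixed $v$. Hence the sum is $o(1)$.

\emph{Property (R1).} For $\rho\ge1$, there are at most $k\rho$ pairs of legs with $|i-j|\le\rho$. Each of them has $|\pi(i)-\pi(j)|\le\rho$ with probability at most $2\rho/(k-1)$. So the expected number of pairs at distance at most $\rho$ is at most $4\rho^2$. By Markov's inequality, with probability $1-o(1)$ we have $\kappa\le k^{1/4}$, and at most $k^{3/4}$ pairs are at distance at most $t+4k^{1/4}$. In that case at most $2k^{3/4}$ legs are not isolated, and at least $M-2k^{3/4}\ge150m$ blocks are clean.
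\end{proof}

\end{document}
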